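\documentclass[reqno]{amsart}
\usepackage{mathtools,enumitem,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\Ai}{\operatorname{Ai}}

\begin{document}
\title[The Fisher--KPP front beyond Bramson's class]%
{Long-time asymptotics of the Fisher--KPP front position
 for reaction terms beyond Bramson's class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Fisher--KPP equation with step initial data and a
reaction term from the class of Kolmogorov, Petrovskii, and Piskunov.
The solution approaches a shifted traveling wave.  Bramson identified
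the shift as $2t-\frac32\log t+\mathrm{const}+o(1)$ under a H\"older
condition at the unstable state.  Without such a condition his formula
can fail, and a replacement of the same precision has been missing.

We show that, for every concave reaction term satisfying a Dini
condition, the shift is $2t+\log P(t)+\mathrm{const}+o(1)$, where $P$
is the on-diagonal heat kernel of the linearization about the critical
wave.  The Dini condition cannot be dropped, although the formula gives
the delay to leading order without it.  The result also covers
oscillating reaction terms which act, on average, like an
inverse-square absorption.  We deduce a necessary and sufficient
condition for Bramson's formula in the full KPP class, and explicit
expansions with vanishing error in regimes with anomalous logarithmic
and with algebraic delay.  In particular, we obtain the centering of
the maximum of branching Brownian motion for every offspring law which
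satisfies the $L\log L$ condition and excludes death.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Fisher--KPP equation is the standard model for the invasion of an
unstable state.  We study the problem posed by Kolmogorov, Petrovskii,
and Piskunov \cite{KPP} in 1937,
\begin{subequations}\label{e.kpp}
\begin{gather}
  u_t=u_{xx}+f(u)\,,\\
  u(x,0)=\I_{\{x\le0\}}\,,
\end{gather}
\end{subequations}
where, throughout the paper,
\begin{equation}\label{e.class}
  f\in C^1[0,1]\,,\quad f(0)=f(1)=0\,,\quad
  f>0\text{ on }(0,1)\,,\quad f'\le f'(0)=1\,.
\end{equation}
The \emph{critical wave} is the decreasing solution of
\begin{equation}\label{e.wave}
  \varphi''+2\,\varphi'+f(\varphi)=0\,,\quad
  \varphi(-\infty)=1\,,\quad\varphi(0)=\tfrac12\,,\quad
  \varphi(\infty)=0\,,
\end{equation}
and the \emph{front position} $m(t)$ is defined by
$u(m(t),t)=\frac12$.  By \cite{KPP}, $u(m(t)+x,t)\to\varphi(x)$
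uniformly.  The theorem does not determine $m$ beyond $m(t)\sim2t$.

Bramson \cite{Bramson78,Bramson83} proved that
\begin{equation}\label{e.bramson}
  m(t)=2t-\tfrac32\log t+x_\infty+o(1)
\end{equation}
if $1-f'(u)=O(u^\eps)$ for some $\eps>0$.  For analytic approaches, see
\cite{Uchiyama,Lau,HNRR,NRR}.  To discuss general reaction terms, we set
\[
  w(\xi)=1-f'(\e^{-\xi})\quad\text{for }\xi\ge0\,.
\]
Bramson's hypothesis says that $w$ decays exponentially.  Under
\eqref{e.class} alone, $w$ is non-negative and tends to zero, but it
may do so arbitrarily slowly and irregularly.

Bouin, Henderson, and Ryzhik \cite{BHR} raised the question whether the
KPP assumptions by themselves imply \eqref{e.bramson}, and showed that
they do not: when $1-f(u)/u$ is of order
$\lvert\log u\rvert^{-\alpha}$ with $0<\alpha<2$, the delay $2t-m(t)$
is of order $t^{(2-\alpha)/(2+\alpha)}$.  For an explicit family of
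this type, Bouin and Henderson \cite{BH} determined the tail of the
wave and the leading coefficient of the delay, also in the borderline
case $\alpha=2$.  This leaves the problem of finding the law which
takes the place of \eqref{e.bramson}.  To our knowledge, $m(t)$ has not
been determined up to $o(1)$ for any reaction term in the class
\eqref{e.class} for which \eqref{e.bramson} fails.

We approach this problem with an idea from the work of Darbenas, van
der Hout, and Oliver \cite{DHO} on Liesegang rings.  They study a heat
equation with a very irregular absorption coefficient $p$ and show that
only the tail integral of $p$ is felt at long times.  If
$x\int_x^\infty p\to\gamma$, the solution behaves as if
$p=\gamma/x^2$, and its profile vanishes at the origin with the
exponent
\begin{equation}\label{e.kappa}
  \kappa=\tfrac12\bigl(1+\sqrt{1+4\gamma}\bigr)\,.
\end{equation}
Their proof passes through a linear auxiliary problem, handles the
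absorption through its antiderivative, and uses a monotonicity in time
to turn time-averaged estimates into estimates at every time.

The same structure is present in \eqref{e.kpp}.  At distance $\xi$
ahead of the front, $u$ is roughly $\e^{-\xi}$, so that $w$ acts as an
absorption which travels with the front.  The monotonicity is the
classical fact that the front flattens with time.  To state the
auxiliary problem, let
\begin{equation}\label{e.hb}
  h(\eta)=-\e^\eta\,\varphi'(\eta)\,,\qquad b=h'/h\,,\qquad
  W=1-f'(\varphi)\,.
\end{equation}
A perturbation $\varphi'\psi$ of the critical wave solves the
linearized equation if and only if
\begin{subequations}\label{e.linear}
\begin{equation}
  \psi_t=\psi_{\eta\eta}+2\,b\,\psi_\eta\,.
\end{equation}
We pose this equation on $\eta>0$ with
\begin{equation}
  \psi_\eta(0,t)=0\,,\qquad h^2\,\psi(\,\cdot\,,0)=\delta_0\,,
\end{equation}
\end{subequations}
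and write $P(t)=\psi(0,t)$.  To relate $P$ to the front, we use the
following condition.
\begin{itemize}
\item[(M)] There exists $C_M\ge1$ such that $b(\eta_2)\le C_M\,b(\eta_1)$
whenever $0\le\eta_1\le\eta_2$.
\end{itemize}
Condition (M) says that the absorption has no deep wells.  It holds
for every concave $f$.  It also holds, however much $w$ oscillates, if
\begin{equation}\label{e.G}
  G(\xi)=\xi\int_\xi^\infty w(\zeta)\,\d\zeta
\end{equation}
is bounded.

We prove four things.  First, under (M) and the Dini condition
\begin{equation}\label{e.dini}
  \int_0^\infty w\,\d\xi=\int_0^1\frac{1-f'(u)}u\,\d u<\infty\,,
\end{equation}
the front position is
\begin{equation}\label{e.main}
  m(t)=2t+\log P(t)+x_\infty+o(1)\,.
\end{equation}
Second, under (M) alone, the delay is asymptotic to $-\log P(t)$, but
\eqref{e.main} fails already when $w\sim A/\xi$.  Third, in the full
class \eqref{e.class}, Bramson's formula holds if and only if
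$\int\xi\,w\,\d\xi<\infty$.  Fourth, we evaluate \eqref{e.main} in two
further regimes.  In the \emph{critical regime} $G(\xi)\to\gamma$,
which is the averaged condition of \cite{DHO},
\begin{equation}\label{e.critical}
  m(t)=2t-\tfrac12\log t-2\log h(\sqrt t)+x_\infty+o(1)\,,
\end{equation}
and the delay is asymptotic to $(\kappa+\frac12)\log t$.  In the
\emph{supercritical regime}
\begin{equation}\label{e.power}
  w(\xi)=A\,\xi^{-\alpha}+O(\xi^{-\theta})\,,\qquad
  A>0\,,\quad1<\alpha<2\,,\quad\theta>1+\alpha/2\,,
\end{equation}
we find
\begin{equation}\label{e.supercritical}
  m(t)=2t-\Theta\,t^\beta-\bigl(1-\tfrac\beta2\bigr)\log t
       +x_\infty+o(1)\,,
\end{equation}
where
\begin{equation}\label{e.Theta}
  \beta=\frac{2-\alpha}{2+\alpha}\,,\qquad
  \Theta=\frac1\beta\,\biggl(
    \frac{\sqrt\pi\,\Gamma(\frac1\alpha+\frac12)}{\Gamma(\frac1\alpha)}
    \,A^{1/\alpha}\biggr)^{1-\beta}\,.
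\end{equation}

Two questions remain open.  When \eqref{e.dini} fails, we obtain only
the leading order of the delay.  We also do not know how far (M) can be
weakened.

Some further work is closely related.  For branching random walks,
A\"\i d\'ekon \cite{Aidekon} proved the analog of \eqref{e.bramson}
under a moment condition of type $L\log^2L$.  For branching Brownian
motion, this is the exact condition for the derivative martingale to
have a nontrivial limit \cite{YangRen}.  It corresponds to
$\int\xi\,w\,\d\xi<\infty$, whereas \eqref{e.dini} corresponds to the
weaker Kesten--Stigum condition $L\log L$; see Remark~\ref{r.bbm}.  For
smooth $f$, localized perturbations of the critical wave decay like
$t^{-3/2}$ \cite{Gallay}, and the connection of this rate with the
coefficient in \eqref{e.bramson} is well established \cite{EvS,AS}.
Formula \eqref{e.main} extends it to all the decay rates which occur
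under (M) and \eqref{e.dini}.  The use of the level of $u$ as an
independent variable goes back to \cite{KPP}, and our function $y$
below is a relative of the shape defect function of \cite{AHR}.  The
main new step is the pairing of the level sets of $u$ with the
time-reversed solution of \eqref{e.linear}, which we show to be
conserved up to a cubic error.

The plan is as follows.  Section~\ref{s.wave} collects properties of
the critical wave, and Section~\ref{s.level} derives the equation for
the level sets.  Section~\ref{s.linear} treats the auxiliary problem;
its turning point analysis is deferred to the appendix.
Section~\ref{s.estimates} proves estimates which are common to both
problems.  The main theorems are stated and proved in
Section~\ref{s.front}.  Positive constants $c$ and $C$ may depend on
$f$ and change from line to line.

\section{The critical wave and its absorption}
\label{s.wave}

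Differentiating \eqref{e.wave}, we find
\begin{equation}\label{e.riccati}
  h''=W\,h\,,\qquad b'=W-b^2\,.
\end{equation}
Here, $W(\eta)=w(\xi(\eta))\ge0$ with $\xi(\eta)=-\log\varphi(\eta)$.

\begin{lemma}\label{l.wave}
The function $b$ is positive on $\R$ and tends to zero at $+\infty$.
For $\eta\ge0$,
\[
  b\ge\frac1{\eta+C}\,,\qquad h\ge c\,(1+\eta)\,,\qquad
  \varphi\ge h(0)\,\e^{-\eta}\,,\qquad
  \xi'(\eta)=1+O\Bigl(\sup_{[\eta,\infty)}b\Bigr)\,.
\]
Moreover, $b\in L^2(\R_+)$ if and only if \eqref{e.dini} holds.
\end{lemma}

\begin{proof}
The function $h$ is positive and convex, and it vanishes at $-\infty$
since $\varphi'$ is bounded.  Hence, $h'>0$ and $h\ge c\,(1+\eta)$ on
$\R_+$.  By \eqref{e.riccati}, $(1/b)'\le1$, and $b\to0$ because
$W\to0$.  The claims on $\varphi$ and $\xi'$ follow from
\[
  \frac1{\xi'(\eta)}=\frac{\e^\eta\,\varphi(\eta)}{h(\eta)}
  =\int_0^\infty\e^{-\sigma}\,\frac{h(\eta+\sigma)}{h(\eta)}\,\d\sigma\,.
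\]
Finally, $\int_0^\infty b^2=b(0)+\int_0^\infty W$ and $\xi'\to1$.
\end{proof}

In the next lemma, as in \cite{DHO}, the absorption enters only through
its antiderivative.  The quantity $G$ is also familiar from Hille's
oscillation theory \cite{Hille}.

\begin{lemma}\label{l.average}
If $G$ is bounded, then so is $\eta\,b(\eta)$ on $\R_+$.  If
$G\to\gamma$, then $\eta\,b(\eta)\to\kappa$.  If, in addition,
\begin{equation}\label{e.Gint}
  \int_1^\infty\lvert G(\xi)-\gamma\rvert\,\frac{\d\xi}\xi<\infty\,,
\end{equation}
then $h(\eta)\sim c\,\eta^\kappa$.
\end{lemma}

\begin{proof}
Set $g=\eta\int_\eta^\infty W$, so that
$g(\eta)=(1+o(1))\,G(\xi(\eta))$.  Fix $\gamma\ge0$, and let
$r=\eta\,b$ and $a=r+g-\kappa-\gamma$.  The terms containing $W$ cancel
in $a'$.  Since $\kappa\,(\kappa-1)=\gamma$, we obtain
\[
  \eta\,a'=r+g-r^2=-(r+\kappa-1)\,a+(r+\kappa)\,(g-\gamma)\,.
\]
By Lemma~\ref{l.wave}, $r+\kappa-1\ge\frac12$ for large $\eta$.  There,
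\[
  \eta\,\lvert a\rvert'
  \le-(r+\kappa-1)\,\bigl(\lvert a\rvert-3\,\lvert g-\gamma\rvert\bigr)\,.
\]
Thus, $\limsup\lvert a\rvert\le3\limsup\lvert g-\gamma\rvert$, which
proves the first two claims.  Now $\xi'=1+O(1/\eta)$, so
$g=G(\xi)+O(\eta^{-1}\log\eta)$.  Under \eqref{e.Gint},
$\lvert g-\gamma\rvert/\eta$ is therefore integrable at infinity.  By
the differential inequality, so is $\lvert a\rvert/\eta$, and hence so
is $\lvert b-\kappa/\eta\rvert$.
\end{proof}

\begin{lemma}\label{l.M}
Condition \textup{(M)} holds if $f$ is concave, if $G$ is bounded, or
if $w\sim A\,\xi^{-\alpha}$ with $A>0$ and $0<\alpha<2$.  In the last
case, $b\sim\sqrt A\,\eta^{-\alpha/2}$.
\end{lemma}

\begin{proof}
Let $f$ be concave, so that $W$ is non-increasing.  If $b'(\eta_0)>0$,
then \eqref{e.riccati} and $b>0$ imply $b'\ge b'(\eta_0)$ on
$(-\infty,\eta_0]$, which is incompatible with $b>0$.  Hence, $b$ is
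non-increasing.  If $G$ is bounded, $b$ is comparable to $1/(1+\eta)$
by Lemmas~\ref{l.wave} and~\ref{l.average}.  In the last case, the
positive function $r=b\,\eta^{\alpha/2}/\sqrt A$ satisfies
\[
  r'=\sqrt A\,\eta^{-\alpha/2}\,\bigl(1-r^2+o(1)\,(1+r)\bigr)\,.
\]
The prefactor is not integrable, so $r\to1$.
\end{proof}

All our estimates are expressed in terms of a single scale.  Let
\[
  \Lambda(k)=\int_0^\infty(b-k)_+\,\d\eta\,.
\]
For $0<k<\max_{\R_+}b$, the function $\Lambda(k)/k^2$ decreases
continuously from $\infty$ to $0$.  We can thus define $K=K(t)$ for
$t>0$ by
\begin{equation}\label{e.K}
  t\,K^2=\Lambda(K)\,.
\end{equation}
Then $K$ decreases to zero, while $tK$ and $tK^2$ increase.

\begin{lemma}\label{l.K}
The scale $K$ has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{K.a} $tK^2\ge c\log t$ for large $t$, and
$h(\eta)\le\exp(tK^2+K\eta)$ for $\eta\ge0$.
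\item\label{K.b} For $B\ge64$, $t\ge t_0(B)$, and $\eta\ge BtK$,
\[
  h(\eta)^2\,\exp\Bigl(-\frac{\eta^2}{4\,(t+\eta)}\Bigr)
  \le\e^{-BK\eta/16}\,.
\]
\item\label{K.c} $\int_0^\infty K^3\,\d t=\frac32\int_0^\infty b^2\,\d\eta$
and $\int_0^TK^3\,\d t=o(TK(T)^2)$ as $T\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{l.wave}, $tK^2\ge\log(1/K)-C$.  Distinguishing
$K\le t^{-1/4}$ from $K>t^{-1/4}$ gives the first claim.  The second
follows from $h(0)<1$ and $\int_0^\eta b\le\Lambda(K)+K\eta$.  In
\ref{K.b}, we have $2\log h\le4K\eta$, and $\eta/(t+\eta)\ge BK/2$ as
soon as $BK\le1$.  For \ref{K.c}, we compute
\[
  \int_0^TK^3\,\d t
  =\int_0^\infty3k^2\min\Bigl\{T,\frac{\Lambda(k)}{k^2}\Bigr\}\,\d k
  =T\,K(T)^3+\frac32\int_0^\infty(b-K(T))_+^2\,\d\eta\,.
\]
Letting $T\to\infty$ in the middle expression gives the first claim.
The last integral is $o(\Lambda(K(T)))$ because $b\to0$ and
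$\Lambda(K(T))\to\infty$.
\end{proof}

\section{Level sets of the KPP equation}
\label{s.level}

We use the following classical facts \cite{KPP}; see also
\cite{McKean} and \cite[Section~3]{Bramson83}.  For $t>0$, the function
$u(\,\cdot\,,t)$ decreases from $1$ to $0$ with $u_x<0$.  If $\tilde u$
is any solution with values in $[0,1]$, then
\begin{equation}\label{e.crossing}
  \tilde u(x_0,t)>u(x_0,t)\quad\text{implies}\quad
  \tilde u(x,t)\ge u(x,t)\text{ for }x\ge x_0\,.
\end{equation}
Applied to translates of $u$, this shows that $\lvert u_x\rvert$ at a
fixed level of $u$ is non-increasing in time.  Finally,
$u(m(t)+x,t)\to\varphi(x)$ uniformly.  By parabolic regularity, the
first two derivatives converge as well, and $m'(t)\to2$.

For $\eta\ge0$, we define the position $X(\eta,t)$ of a level by
$u(X,t)=\varphi(\eta)$, and set
\[
  Z=\e^{X-2t-\eta}\,,\qquad q=1/X_\eta\,,\qquad y=q-1\,.
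\]
Thus, $Z(0,t)=\e^{m(t)-2t}$, and $y$ measures how much steeper the
solution is than the wave.

\begin{lemma}\label{l.level}
The following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{Z.i} $Z$ satisfies
\begin{equation}\label{e.Z}
  Z_\eta=-\frac yq\,Z\,,\qquad
  Z_t=-(y\,Z)_\eta-b\,\Bigl(y+\frac yq\Bigr)\,Z\,.
\end{equation}
\item\label{Z.ii} $y$ is non-negative and non-increasing in $t$.  As
$t\to\infty$, $y(0,t)\to0$ and $Z(\eta,t+s)/Z(0,t)\to1$ for fixed
$\eta\ge0$ and $s\in\R$.
\item\label{Z.iii} For $t\ge1$,
$Z\le C\exp\bigl(-\eta^2/(4\,(t+\eta))\bigr)$, and $yZ$ decays
exponentially in $\eta$, locally uniformly in $t$.
\end{enumerate}
Moreover, $y\le C\,(1+\eta)$ for $t\ge1$.
\end{lemma}

\begin{proof}
Write $u=\varphi(\eta(x,t))$.  Since $\varphi''/\varphi'=b-1$,
\[
  \eta_t=\eta_{xx}+(b-1)\,(\eta_x^2-1)-2\,.
\]
With $\eta_x=q$, $\eta_{xx}=q\,q_\eta$, and $X_t=-\eta_t/q$, this
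becomes an equation for $\ell=\log Z$,
\begin{equation}\label{e.ell}
  y_\eta=-\ell_t+\frac yq\,\bigl(y-(1+q)\,b\bigr)\,.
\end{equation}
As $\ell_\eta=-y/q$, it is equivalent to \eqref{e.Z}.  Part \ref{Z.ii}
restates the facts recalled above, since $q=u_x/\varphi'$.

From $f(u)\le u$, we have $u\le\exp(t-x^2/(4t))$ for $x\ge0$.  With
$c_0=-\log h(0)>0$, Lemma~\ref{l.wave} gives
$X\le2\sqrt{t\,(t+\eta+c_0)}$, so that
\[
  \ell\le c_0-\bigl(\sqrt{t+\eta+c_0}-\sqrt t\bigr)^2
  \le c_0-\frac{\eta^2}{4\,(t+\eta)}\,.
\]
Let $\mathsf g_t$ denote the heat kernel on $\R$.  Since $f'\le1$ and
$f\ge0$, we have $-u_x\le\e^t\,\mathsf g_t$ and
$u\ge\int_x^\infty\mathsf g_t$.  Hence, $-u_x/u\le C\,(1+x_+)$ at
$t=1$.  As $q=-u_x/(u\,\xi')$, it follows that
$y(\eta,1)\le C\,(1+\eta)$.  Monotonicity in $t$ extends this bound to
$t\ge1$, which also completes the proof of \ref{Z.iii}.
\end{proof}

\section{Decay for the linear auxiliary problem}
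\label{s.linear}

Multiplication by $h$ conjugates the generator of \eqref{e.linear} to
$-\mathcal H$, where $\mathcal H=-\partial_\eta^2+W$ on $\R_+$ with
boundary condition $z'(0)=b(0)\,z(0)$.  This operator is non-negative.
Its spectrum contains zero because $W\to0$, but zero is not an
eigenvalue.  Let $\psi_\lambda$ solve
\[
  \psi_\lambda''+2\,b\,\psi_\lambda'+\lambda\,\psi_\lambda=0\,,\qquad
  \psi_\lambda(0)=1\,,\quad\psi_\lambda'(0)=0\,,
\]
and let $\mu$ be the spectral measure of $\mathcal H$ associated with
the solutions $z_\lambda=h\,\psi_\lambda$.  Then
\begin{equation}\label{e.spectral}
  \psi(\eta,t)=\int\e^{-\lambda t}\,\psi_\lambda(\eta)\,\mu(\d\lambda)\,,
  \qquad P(t)=\int\e^{-\lambda t}\,\mu(\d\lambda)\,.
\end{equation}

\begin{lemma}\label{l.linear}
Parts \ref{Z.i}--\ref{Z.iii} of Lemma~\ref{l.level} and equation
\eqref{e.ell} hold with $Z=\psi$, $y=-\psi_\eta/\psi$, and $q=1$.
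Moreover, $\int_0^\infty\psi\,h^2\,\d\eta=1$.
\end{lemma}

\begin{proof}
For $q=1$, both \eqref{e.Z} and \eqref{e.ell} restate the linear
equation.  The heat kernel of $\mathcal H$ is dominated by the free
Neumann kernel, so $\psi\le C\,\mathsf g_t(\eta)$.  Interior parabolic
estimates then give the decay of $\psi_\eta$.  This proves \ref{Z.iii}
and justifies the conservation of $\int\psi\,h^2$.

Since $b>0$, the quantity $\psi_\lambda^2+\psi_\lambda'^2/\lambda$ is
non-increasing in $\eta$, so $\lvert\psi_\lambda\rvert\le1$.  The
probability measures $\e^{-\lambda t}\mu(\d\lambda)/P(t)$ concentrate
at zero as $t\to\infty$, and $\psi_0=1$.  Hence,
$\psi(\eta,t+s)/P(t)\to1$.

Let $k_t(\eta,\eta')$ be the transition density, with respect to
$h^2\,\d\eta'$, of the reflected diffusion generated by
\eqref{e.linear}.  Transition densities of one-dimensional diffusions
are totally positive \cite{KM}; in particular,
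$k_t(\eta,\eta')/k_t(\eta,0)$ is non-decreasing in $\eta$.  The same is
then true of
\[
  \frac{\psi(\eta,t+s)}{\psi(\eta,t)}
  =\int_0^\infty\frac{k_t(\eta,\eta')}{k_t(\eta,0)}\,
   \psi(\eta',s)\,h(\eta')^2\,\d\eta'
\]
for $s>0$.  Thus, $y$ is non-increasing in $t$.  Its integral over any
bounded interval tends to zero, so $y\ge0$.
\end{proof}

To evaluate $P$, we use the classical formula for the spectral density
\cite[Section~5.3]{Titchmarsh}.  If $W\in L^1(\R_+)$, then $\mu$ is
absolutely continuous on $(0,\infty)$ with
\begin{equation}\label{e.density}
  \mu'(\lambda)=\frac1{\pi\,E(\lambda)}\,,\qquad
  E(\lambda)=\lim_{\eta\to\infty}
  \bigl(\lambda^{1/2}z_\lambda^2+\lambda^{-1/2}z_\lambda'^2\bigr)\,.
\end{equation}
Results of the following type are known in the theory of
one-dimensional diffusions \cite{KK} and in low energy scattering
\cite{Yafaev}.  We prove the versions that we need.

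\begin{theorem}[Decay of the auxiliary problem]\label{t.linear}
If $G\to\gamma<\infty$, then
\[
  P(t)\sim c\,t^{-1/2}\,h(\sqrt t)^{-2}\,.
\]
If \eqref{e.power} holds, then
$P(t)\sim c\,t^{\beta/2-1}\exp(-\Theta\,t^\beta)$.
\end{theorem}

\begin{proof}
Suppose that $G\to\gamma$.  We pass to the similarity variable
$\sigma=\eta/R$ with $R=\lambda^{-1/2}$.  The function
$\Psi(\sigma)=\psi_\lambda(R\sigma)$ satisfies
\[
  \Psi'(\sigma)=-\int_0^\sigma
  \frac{h(R\zeta)^2}{h(R\sigma)^2}\,\Psi(\zeta)\,\d\zeta\,,\qquad
  \Psi(0)=1\,.
\]
The kernel is bounded by one and, by Lemma~\ref{l.average}, tends to
$(\zeta/\sigma)^{2\kappa}$ as $R\to\infty$.  Together with
$R\,b(R\sigma)\to\kappa/\sigma$, this shows that
\[
  \frac{z_\lambda(R\sigma)}{h(R)}\to
  c\,\sqrt\sigma\,J_{\kappa-1/2}(\sigma)
  \quad\text{in }C^1_{\mathrm{loc}}(0,\infty)\,,
\]
where $J$ is the Bessel function.  The limit is the regular solution
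for the potential $\gamma/\sigma^2$, and it oscillates with an
amplitude which tends to a positive constant.  The expression under the
limit in \eqref{e.density} has logarithmic derivative at most $R\,W$ in
modulus.  On $[nR,\infty)$, it therefore changes by a factor
$1+O(1/n)$.  Letting $R\to\infty$ and then $n\to\infty$, we obtain
$E(\lambda)\sim c\,h(R)^2/R$.  Hence, $\mu'$ is regularly varying at
zero with index $\kappa-\frac12$, and the first claim follows from
Karamata's Abelian theorem.

Suppose now that \eqref{e.power} holds.  By Lemmas~\ref{l.wave}
and~\ref{l.M}, $\xi=\eta+O(\eta^{1-\alpha/2})$, so that
\begin{equation}\label{e.Wpower}
  W=A\,\eta^{-\alpha}+O(\eta^{-\theta'})\,,\qquad
  \theta'=\min\{\theta,3\alpha/2\}>1+\alpha/2\,.
\end{equation}
We show in Appendix~\ref{a.turning} that
$E(\lambda)\sim c\,\e^{2S(\lambda)}$, where
\begin{equation}\label{e.S}
  2\,S(\lambda)
  =2\int_0^\infty(A\,\eta^{-\alpha}-\lambda)_+^{1/2}\,\d\eta
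  =\frac{\sqrt\pi\,\Gamma(\frac1\alpha-\frac12)}{\Gamma(\frac1\alpha)}\,
   A^{1/\alpha}\,\lambda^{1/2-1/\alpha}\,.
\end{equation}
The substitution $\lambda=t^{\beta-1}\sigma$ turns $\lambda t+2S$ into
$t^\beta\,(\sigma+2S(\sigma))$.  The function in parentheses has a
unique, non-degenerate minimum with value $\Theta$.  Laplace's method
applied to \eqref{e.spectral} gives the second claim.
\end{proof}

\section{Estimates common to both problems}
\label{s.estimates}

In this section, $(Z,y,q)$ is either the triple of
Lemma~\ref{l.level} or that of Lemma~\ref{l.linear}, and
$\ell=\log Z$.  In both cases, $Z$ is non-increasing in $\eta$ and
bounded above for $t\ge1$.  Since $y/q$ is non-increasing in $t$,
\begin{equation}\label{e.monotone}
  \ell_t\text{ is non-decreasing in }\eta\,.
\end{equation}
Part \ref{Z.iii} and $h=\e^{o(\eta)}$ ensure that all boundary terms at
$\eta=\infty$ below vanish.

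\begin{lemma}\label{l.lower}
For every $B\ge1$, there exists $C_B$ such that, for large $t$ and with
$K=K(t)$,
\[
  \ell(\eta,t')\ge-C_B\,tK^2\quad\text{for }
  0\le\eta\le BtK\text{ and }t/2\le t'\le t\,.
\]
\end{lemma}

\begin{proof}
Let $M(\eta,t)=\int_\eta^\infty Z\,h^2\,\d\eta'$.  By \eqref{e.Z},
\begin{equation}\label{e.mass}
  M_t=y\,Z\,h^2+\int_\eta^\infty b\,\Bigl(y-\frac yq\Bigr)\,Z\,h^2\,\d\eta'
  \ge-Z_\eta\,h^2\ge M_{\eta\eta}\,.
\end{equation}
In particular, $M(0,t)$ is non-decreasing.  The maximum principle gives
\[
  M(\eta,t')\ge M(0,1)\,\erfc\Bigl(\frac\eta{2\sqrt{t'-1}}\Bigr)
  \ge\e^{-C\,B^2\,tK^2}
\]
in the stated range.  By \ref{Z.iii} and Lemma~\ref{l.K}, we can fix
$B'>B$ such that $M(B'tK,t')$ is at most half of the right hand side.
Since $Z$ is non-increasing in $\eta$,
\[
  Z(\eta,t')\int_0^{B'tK}h^2\,\d\eta'\ge\tfrac12\,\e^{-C\,B^2\,tK^2}\,.
\]
By Lemma~\ref{l.K}\ref{K.a}, the integral is at most
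$\exp(C\,B'\,tK^2)$.
\end{proof}

The lemma controls averages of $\ell_t$ over $[t/2,t]$.  We turn these
into bounds on $y$ by solving \eqref{e.ell} in $\eta$ at one well
chosen time and then using the monotonicity of $y$ in $t$.  For small
$k>0$, let $\eta_k$ be the first point in $\R_+$ at which $b=20k$.  In
the nonlinear case, we fix $\delta\in(0,1]$ such that
$\delta\,h^{-3/2}\le\min\{b,1\}/20$ on $\R_+$; this is possible since
$b\ge h'(0)/h$.  In the linear case, we set $\delta=0$.

\begin{lemma}\label{l.barrier}
There exist $k_0,t_0>0$ such that, if $0<k\le k_0$, $t\ge t_0$, and
$\ell(0,t)-\ell(0,t/2)\ge-k^2t/2$, then
\[
  y(\eta,t)\le\delta\,h(\eta)^{-3/2}+k\quad\text{for }0\le\eta\le\eta_k\,.
\]
\end{lemma}

\begin{proof}
Call the right hand side $\bar y$.  On $[0,\eta_k]$, we have
$\bar y\le\min\{b,1\}/10$ if $k_0$ is small.  By the mean value theorem
and \eqref{e.monotone}, there is a time $t'\in[t/2,t]$ at which
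$\ell_t\ge-k^2$ for all $\eta\ge0$.  If $t_0$ is large, then
$y(0,t')<\bar y(0)$.  At a point of $[0,\eta_k]$ where
$y(\,\cdot\,,t')=\bar y$, equation \eqref{e.ell} gives
\[
  y_\eta\le k^2-\tfrac{19}{11}\,b\,\bar y
  <-\tfrac32\,b\,\delta\,h^{-3/2}=\bar y_\eta\,.
\]
Hence, there is no first such point, and
$y(\,\cdot\,,t)\le y(\,\cdot\,,t')<\bar y$.
\end{proof}

\begin{lemma}\label{l.gradient}
Assume \textup{(M)}.  For every $B\ge1$, there exists $C$ such that,
for large $t$,
\[
  y(\eta,t)\le\delta\,h(\eta)^{-3/2}+C\,K(t)
  \quad\text{for }0\le\eta\le B\,t\,K(t)\,.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{l.lower}, Lemma~\ref{l.barrier} applies with $k$ a fixed
multiple of $K=K(t)$.  This settles $\eta\le\eta_k$.  For
$\eta\ge\eta_k$, condition (M) gives $b\le C\,K$.

Set $R=2BtK$.  By Lemma~\ref{l.lower}, the mean value theorem, and
\eqref{e.monotone}, there is a time $t'\in[t/2,t]$ at which
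$\ell_t\le C\,K^2$ on $[0,R]$.  Let $Y=C'K$ with $C'$ large, and take
$t$ so large that $Y\le1$.  At a point of $[\eta_k,R]$ where
$y(\,\cdot\,,t')=Y$, equation \eqref{e.ell} gives
\[
  y_\eta\ge-C\,K^2+\tfrac12\,Y\,(Y-3b)>0\,.
\]
Suppose that $y(\,\cdot\,,t')>Y$ somewhere in $[\eta_k,R/2]$.  Then
$y\ge Y$, and so $\ell_\eta\le-Y/2$, on all of $[R/2,R]$.  Therefore,
$\ell(R,t')\le C-\frac12\,C'B\,tK^2$.  For large $C'$, this contradicts
Lemma~\ref{l.lower}.  We conclude that
$y(\,\cdot\,,t)\le y(\,\cdot\,,t')\le Y$ on $[\eta_k,R/2]$.
\end{proof}

\begin{lemma}\label{l.Pupper}
Assume \textup{(M)}.  Then $-\log P(t)\ge c\,tK(t)^2$ for large $t$.
\end{lemma}

\begin{proof}
Let $k=K/(40\,C_M)$.  If $\log P(t)-\log P(t/2)<-k^2t/2$, we are done
since $P\to0$.  Otherwise, Lemma~\ref{l.barrier} shows that
$-\psi_\eta/\psi\le k\le b$ on $[0,\eta_k]$, so that $h\,\psi$ is
non-decreasing there.  Consequently,
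\[
  1\ge\int_{\eta_k-1}^{\eta_k}\psi\,h^2\,\d\eta\ge c\,P(t)\,h(\eta_k)\,.
\]
By (M), $b<K$ on $[\eta_k,\infty)$.  Hence,
$\log(h(\eta_k)/h(0))\ge\Lambda(K)=tK^2$.
\end{proof}

\section{Long-time behavior of the front}
\label{s.front}

From now on, $(Z,y,q)$ refers to the nonlinear problem, and
$y^*=-\psi_\eta/\psi$.  For $0<t<T$, we define
\[
  N_T(t)=\int_0^\infty Z(\eta,t)\,\psi(\eta,T-t)\,h(\eta)^2\,\d\eta\,.
\]
Let $\rho$ denote the integrand divided by $N_T(t)$, so that $\rho$ is
a probability density.  It is understood that $Z$, $y$, and $q$ are
evaluated at time $t$, while $\psi$ and $y^*$ are evaluated at time
$T-t$.  Using \eqref{e.Z} and \eqref{e.linear} and integrating by
parts, we obtain
\begin{align}
  \frac{\d}{\d t}\log N_T
  &=y(0,t)\,\rho(0)+\int_0^\infty
    \Bigl(y\,(2b-y^*)-b\,\Bigl(y+\frac yq\Bigr)+\frac{y\,y^*}q\Bigr)\,
    \rho\,\d\eta\notag\\
  &=y(0,t)\,\rho(0)+\int_0^\infty\frac{y^2}q\,(b-y^*)\,\rho\,\d\eta\,.
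  \label{e.identity}
\end{align}
The quadratic terms have canceled.  The next lemma shows that what
remains is of order $K^3$.

\begin{lemma}\label{l.pairing}
Assume \textup{(M)}.  There exist $C$ and $t_0$ such that
\[
  \Bigl\lvert\frac{\d}{\d t}\log N_T(t)\Bigr\rvert\le C\,K(\tau)^3
  \quad\text{whenever }\tau=\min\{t,T-t\}\ge t_0\,.
\]
\end{lemma}

\begin{proof}
We write $K=K(\tau)$.  As $y$ and $y^*$ are non-increasing in their
time arguments, Lemma~\ref{l.gradient} gives, for each fixed $B$,
\begin{equation}\label{e.bulk}
  y\le h^{-3/2}+C\,K\quad\text{and}\quad y^*\le C\,K
  \quad\text{on }[0,B\tau K]\,.
\end{equation}
For large $\tau$, we have $1/K\le\tau K$.  Since $h^{-3/2}$ is
integrable, \eqref{e.bulk} with $B=1$ shows that $Z\psi$ is comparable
on $[0,1/K]$ to its value at zero.  As $\int_0^{1/K}h^2\ge c\,K^{-3}$,
\begin{equation}\label{e.rho}
  \rho(\eta)\le C\,K^3\,h(\eta)^2\,
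  \frac{Z(\eta,t)}{Z(0,t)}\,\frac{\psi(\eta,T-t)}{\psi(0,T-t)}
  \le C\,K^3\,h(\eta)^2\,.
\end{equation}
In particular, the boundary term in \eqref{e.identity} is $O(K^3)$.

We next dispose of large $\eta$.  One of the two quotients in
\eqref{e.rho} is taken at time $\tau$.  By \ref{Z.iii} and
Lemma~\ref{l.lower}, it is at most
$\exp\bigl(C\tau K^2-\eta^2/(4\,(\tau+\eta))\bigr)$.  By
Lemma~\ref{l.K}, we can therefore fix $B$ so large that
$\rho\le\tau^{-4}\,\e^{-K\eta}$ for $\eta\ge R=B\tau K$.  Note that
\begin{equation}\label{e.rhoprime}
  \Bigl(\frac yq+y^*\Bigr)\,\rho=2\,b\,\rho-\rho_\eta\,.
\end{equation}
Integrating by parts and using $K\ge\tau^{-1/2}$, we find
\begin{equation}\label{e.tail}
  \int_R^\infty(1+\eta)\,\Bigl(1+b+\frac yq+y^*\Bigr)\,\rho\,\d\eta
  \le C\,\tau^{-2}\le C\,K^3\,.
\end{equation}
Since $y^2/q\le y\le C\,(1+\eta)$, this bounds the contribution of
$[R,\infty)$ to \eqref{e.identity}.

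For the remaining part, \eqref{e.rho} gives
\[
  \int_0^\infty b\,h^{-3}\,\rho\,\d\eta
  \le C\,K^3\int_0^\infty\frac{h'}{h^2}\,\d\eta\le C\,K^3\,,\qquad
  \int_0^\infty h^{-9/2}\,\rho\,\d\eta\le C\,K^3\,.
\]
By H\"older's inequality, $\int h^{-3}\rho\le CK^2$ and
$\int h^{-3/2}\rho\le CK$.  Integrating \eqref{e.rhoprime} and using
\eqref{e.bulk} and \eqref{e.tail}, we also obtain
\[
  2\int_0^\infty b\,\rho\,\d\eta
  \le\int_0^\infty\Bigl(\frac yq+y^*\Bigr)\,\rho\,\d\eta\le C\,K\,.
\]
Altogether,
\[
  \int_0^R\frac{y^2}q\,(b+y^*)\,\rho\,\d\eta
  \le C\int_0^\infty(h^{-3}+K^2)\,(b+K)\,\rho\,\d\eta\le C\,K^3\,.
  \qedhere
\]
\end{proof}

\begin{theorem}[Position of the front]\label{t.main}
Let $f$ satisfy \eqref{e.class} and \textup{(M)}; for instance, let $f$
be concave.  Then $2t-m(t)\sim-\log P(t)$.  If the Dini condition
\eqref{e.dini} holds, then
\[
  m(t)=2t+\log P(t)+x_\infty+o(1)\,,\qquad
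  \e^{x_\infty}=\lim_{t\to\infty}\int_0^\infty Z\,h^2\,\d\eta
  \in(0,\infty)\,.
\]
\end{theorem}

\begin{proof}
Fix $s\ge t_0$ and let $T\to\infty$.  Both $Z$ and $\psi$ are
non-increasing in $\eta$.  By \ref{Z.ii} and dominated convergence,
\begin{equation}\label{e.ends}
  \frac{N_T(s)}{P(T)}\to M(0,s)=\int_0^\infty Z(\eta,s)\,h^2\,\d\eta\,,
  \qquad
  \frac{N_T(T-s)}{Z(0,T)}\to\int_0^\infty\psi(\eta,s)\,h^2\,\d\eta=1\,.
\end{equation}
Recall that $\log Z(0,T)=m(T)-2T$.  Integrating the bound of
Lemma~\ref{l.pairing} over $[s,T-s]$, we find
\begin{equation}\label{e.final}
  \bigl\lvert m(T)-2T-\log P(T)-\log M(0,s)\bigr\rvert
  \le C\int_s^TK^3\,\d t+o(1)\,,
\end{equation}
where $C$ does not depend on $s$.  By Lemmas~\ref{l.K}\ref{K.c}
and~\ref{l.Pupper}, the right hand side is $o(\lvert\log P(T)\rvert)$.
This proves the first claim.

Under \eqref{e.dini}, $K^3$ is integrable by Lemmas~\ref{l.wave}
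and~\ref{l.K}\ref{K.c}.  Then the upper and lower limits of
$m(T)-2T-\log P(T)$ are finite, and both lie within
$C\int_s^\infty K^3$ of $\log M(0,s)$.  It remains to let $s\to\infty$.
\end{proof}

\begin{remark}
As a formal check, take $f$ smooth and insert the diffusive
approximations $b=1/\eta$, $y=\eta/(2t)$, $y^*=\eta/(2(T-t))$, and
$q=1$ into \eqref{e.identity}.  The finite part of the resulting
integral over $[0,T]$ is $-3\sqrt{\pi/T}$.  This is the known
correction to \eqref{e.bramson} found by Ebert and van Saarloos
\cite{EvS}.
\end{remark}

The second part of Theorem~\ref{t.main} fails at the first power law
which violates the Dini condition.

\begin{theorem}[Failure without the Dini condition]\label{t.sharp}
If $w\sim A/\xi$ with $A>0$, then $m(t)-2t-\log P(t)\to\infty$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l.M}, (M) holds and $b\sim\sqrt{A/\eta}$.  Hence, $K(t)$
is comparable to $t^{-1/3}$, and $1/h$ is integrable.  The only
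negative term in \eqref{e.identity} is the one containing $y^*$.  Since
$tK(t)$ increases, Lemma~\ref{l.gradient} gives
$y\le h^{-3/2}+CK(t)$ and $y^*\le CK(T-t)$ on $[0,R]$, with $R$ as in
the proof of Lemma~\ref{l.pairing}.  By \eqref{e.rho} and
\eqref{e.tail},
\[
  \frac{\d}{\d t}\log N_T
  \ge-C\,\bigl(t^{-2/3}\,(T-t)^{-1/3}+\tau^{-4/3}\bigr)\,.
\]
The integral of the right hand side over $[t_0,T-t_0]$ is bounded
uniformly in $T$.  By \eqref{e.ends},
$\liminf Z(0,T)/P(T)\ge c\,M(0,s)$ for every $s\ge t_0$.

It remains to show that $M(0,t)\to\infty$.  Let $\rho=Z\,h^2/M(0,t)$.
The derivation of \eqref{e.rho}--\eqref{e.tail} applies to this density
with $\psi=1$, $y^*=0$, and $\tau=t$.  On $[0,R]$, we have $b\ge cK$.
Thus, \eqref{e.rhoprime} and \eqref{e.tail} give
$\int_0^R(y/q)\,\rho\ge cK$.  By \eqref{e.mass} and the Cauchy--Schwarz
inequality,
\[
  \frac{\d}{\d t}\log M(0,t)\ge\int_0^Rb\,\frac{y^2}q\,\rho\,\d\eta
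  \ge c\,K^3\ge\frac ct\,.\qedhere
\]
\end{proof}

For concave $f$, the step function can be replaced by any initial datum
with a bounded transition zone, at the expense of changing $x_\infty$.

\begin{theorem}[Other initial data]\label{t.data}
Let $f$ be concave, and let $\tilde u$ be a solution with
$\I_{\{x\le-a\}}\le\tilde u(x,0)\le\I_{\{x\le a\}}$ for some $a>0$.
Then there exists $\sigma_*$ such that
$\tilde u(m(t)+x,t)\to\varphi(x-\sigma_*)$ uniformly.
\end{theorem}

\begin{proof}
Write $u_\sigma=u(\,\cdot-\sigma,\cdot\,)$, so that
$u_{-a}\le\tilde u\le u_a$.  Call $\sigma$ admissible if
\[
  \limsup_{t\to\infty}\tilde u(m(t)+x_0,t)>\varphi(x_0-\sigma)
  \quad\text{for some }x_0\,.
\]
The admissible values form an interval $(-\infty,\sigma_*)$ with
$\lvert\sigma_*\rvert\le a$.  It suffices to show that
$\liminf\tilde u(m(t)+x,t)\ge\varphi(x-\sigma)$ for all $x$ and all
admissible $\sigma$.  Indeed, this gives pointwise convergence, and
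uniformity follows from the two-sided bound and parabolic regularity.

Let $\sigma$ be admissible.  By \eqref{e.crossing}, there are times
$t_n\to\infty$ at which $\tilde u\ge u_\sigma$ to the right of
$m(t_n)+x_0$.  Since $f'\le1$, comparison with the linear equation
gives
\[
  (u_\sigma-\tilde u)(m(t_n)+2s+x,\,t_n+s)\le s^{-1/2}\,\e^{x_0-x}\,.
\]
Given $\eps\in(0,1)$, fix $x_1$ with $\varphi(x_1+a)>1-\eps$.  Then fix
$s$ such that the right hand side at $x=x_1$ is less than
$\varphi(x_1-\sigma)-\varphi(x_1-\sigma+\eps)$.  For large $n$, we have
$\tilde u>u_{\sigma-\eps}$ at the point $m(t_n)+2s+x_1$ and time
$t_n+s$.  To the right of this point, $\tilde u\ge u_{\sigma-\eps}$ by
\eqref{e.crossing}.  To its left, $\tilde u\ge u_{-a}\ge1-\eps$.  Thus,
$\tilde u\ge(1-\eps)\,u_{\sigma-\eps}$ at time $t_n+s$.  By concavity,
the right hand side is a subsolution, so the inequality persists.  Now
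let $\eps\to0$.
\end{proof}

Our final theorem collects the explicit consequences.  It assumes
neither concavity nor condition (M).

\begin{theorem}[The three regimes]\label{t.regimes}
Let $f$ satisfy \eqref{e.class}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{R.i} Bramson's formula \eqref{e.bramson} holds if and only if
\begin{equation}\label{e.moment}
  \int_0^\infty\xi\,w\,\d\xi
  =\int_0^1\frac{1-f'(u)}u\,\lvert\log u\rvert\,\d u<\infty\,.
\end{equation}
Otherwise, $m(t)-2t+\frac32\log t\to-\infty$.
\item\label{R.ii} If $G\to\gamma<\infty$, then \eqref{e.critical}
holds, and $h$ is regularly varying with index $\kappa$.  If
\eqref{e.Gint} holds as well, then
\[
  m(t)=2t-\bigl(\kappa+\tfrac12\bigr)\log t+x_\infty+o(1)\,.
\]
\item\label{R.iii} If \eqref{e.power} holds, then $m$ has the expansion
\eqref{e.supercritical}.
\end{enumerate}
\end{theorem}

\begin{proof}
In cases \ref{R.ii} and \ref{R.iii}, $w$ is integrable and (M) holds by
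Lemma~\ref{l.M}.  The claims follow from Theorems~\ref{t.linear}
and~\ref{t.main} together with Lemma~\ref{l.average}.

If \eqref{e.moment} holds, then $G\to0$ and
$\int_0^\infty G\,\d\xi/\xi=\int_0^\infty\xi\,w\,\d\xi<\infty$.  So
\ref{R.ii} applies with $\gamma=0$ and $\kappa=1$, which is
\eqref{e.bramson}.

Suppose that \eqref{e.moment} fails.  If $G\to0$, then
$h(\eta)/\eta\to h'(0)+\int_0^\infty W\,h=\infty$, and the claim
follows from \eqref{e.critical}.  We reduce the general case to this
one.  Let $I_j=[2^j,2^{j+1}]$ for $j\ge0$.  Since
$\sum_j2^j\int_{I_j}w$ diverges, there are numbers
$0\le a_j\le2^{j-1}\int_{I_j}w$ with $a_j\to0$ and $\sum a_j=\infty$.
Choose a continuous function $0\le\tilde w\le w$ which vanishes on
$[0,1]$ and satisfies $\int_{I_j}\tilde w=2^{-j}a_j$.  Define
$\tilde f\ge f$ on $[0,1]$ by $\tilde f(0)=0$ and
$\tilde f'(\e^{-\xi})=1-\tilde w(\xi)$.  Extend it to a $C^1$ function
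on $[0,2]$ by a concave parabola which vanishes at $2$.  The reaction
term $v\mapsto\tilde f(2v)/2$ belongs to the class \eqref{e.class},
violates \eqref{e.moment}, and has $G\to0$.  If $v$ is the
corresponding solution of \eqref{e.kpp}, then $u\le2v$ by comparison.
Hence, $m(t)$ exceeds the front position of $v$ by at most a constant.
\end{proof}

\begin{remark}\label{r.bbm}
Consider branching Brownian motion with generator $\partial_x^2$,
offspring number $L\ge1$ with $1<\E L<\infty$, and branching rate
$1/(\E L-1)$.  If $\mathcal M_t$ is the position of the rightmost
particle, then $u=\mathbb P(\mathcal M_t>x)$ solves \eqref{e.kpp}
\cite{McKean} with the concave reaction term
\[
  f(u)=\frac{1-u-\E(1-u)^L}{\E L-1}\,.
\]
Here,
\[
  w(\xi)=\frac{\E\bigl[L\,\bigl(1-(1-\e^{-\xi})^{L-1}\bigr)\bigr]}{\E L-1}\,.
\]
As $1-(1-u)^{L-1}$ is comparable to $\min\{1,(L-1)\,u\}$, conditions
\eqref{e.dini} and \eqref{e.moment} are equivalent to
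$\E[L\log L]<\infty$ and $\E[L\log^2L]<\infty$, respectively.  Thus,
$\mathcal M_t-2t-\log P(t)$ converges in law whenever
$\E[L\log L]<\infty$, while $\mathcal M_t-2t+\frac32\log t$ is tight if
and only if $\E[L\log^2L]<\infty$.
\end{remark}

\appendix
\section{Turning point analysis}
\label{a.turning}

We prove that \eqref{e.Wpower} implies
$E(\lambda)\sim c\,\e^{2S(\lambda)}$ as $\lambda\to0$, using the
Liouville--Green method \cite{Olver}.  Let
$Q=A\,\eta^{-\alpha}-\lambda$, let $\eta_\lambda$ be its zero, and set
$d=(\eta_\lambda/(\alpha\lambda))^{1/3}=o(\eta_\lambda)$.  For large
fixed $\eta_0$ and $n$, let
\[
  I_-=[\eta_0,\eta_\lambda-nd]\,,\qquad I_+=[\eta_\lambda+nd,\infty)\,.
\]
We write $O(\eps)$ for a quantity whose upper limit in modulus as
$\lambda\to0$ tends to zero when $\eta_0,n\to\infty$.

With $Y=\lvert Q\rvert^{1/4}z_\lambda$ and
$\d s=\lvert Q\rvert^{1/2}\,\d\eta$, the equation for $z_\lambda$ reads
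$Y_{ss}=(\mp1+F)\,Y$ on $I_\pm$, where
\[
  \int\lvert F\rvert\,\d s\le\int_{I_-\cup I_+}\biggl(
    \frac{\lvert Q''\rvert}{\lvert Q\rvert^{3/2}}
    +\frac{Q'^2}{\lvert Q\rvert^{5/2}}
    +\frac{\lvert W-A\,\eta^{-\alpha}\rvert}{\lvert Q\rvert^{1/2}}
  \biggr)\,\d\eta\,.
\]
Split the integral at $\eta_\lambda/2$ and $2\eta_\lambda$.  On the
three pieces, $\lvert Q\rvert$ is comparable to $\eta^{-\alpha}$, to
$\lambda\,\lvert\eta/\eta_\lambda-1\rvert$, and to $\lambda$,
respectively.  Hence, the integral is at most
\[
  C\,\bigl(\eta_0^{\alpha/2-1}+\eta_0^{1+\alpha/2-\theta'}+n^{-3/2}\bigr)
  +o(1)=O(\eps)\,.
\]
Likewise, $Q'\,\lvert Q\rvert^{-3/2}=O(\eps)$ uniformly on $I_\pm$.

On $I_-$, the function $r=Y_s/Y$ satisfies
$(r-1)_s=-(r+1)\,(r-1)+F$.  At $\eta_0$, we have $r=1+O(\eps)$, because
$z_\lambda\to h$ locally in $C^1$ and $b\sim\sqrt A\,\eta^{-\alpha/2}$.
Therefore, both $\sup\lvert r-1\rvert$ and $\int\lvert r-1\rvert\,\d s$
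are $O(\eps)$.  It follows that $z_\lambda$ is positive and increasing
on $I_-$.  Since
$\int_{\eta_\lambda-nd}^{\eta_\lambda}Q^{1/2}\,\d\eta\to\frac23n^{3/2}$,
it also follows that
\begin{equation}\label{e.left}
  Y(\eta_\lambda-nd)=c(\eta_0)\,
  \exp\bigl(S(\lambda)-\tfrac23\,n^{3/2}\bigr)\,(1+O(\eps))
\end{equation}
with $c(\eta_0)>0$ independent of $\lambda$ and $n$.

Near the turning point, set $\eta=\eta_\lambda+d\sigma$.  Since
$\theta'>1+\alpha/2>\frac23(1+\alpha)$, we have
$d^2\,(W-\lambda)\to-\sigma$ locally uniformly.  If we normalize the
Cauchy data of $z_\lambda$ at $\sigma=0$, every limit as $\lambda\to0$
is a nonzero solution of $z_{\sigma\sigma}=-\sigma z$ which is
non-negative and non-decreasing for $\sigma\le-n$.  Such a solution is
a positive multiple of the Airy function $\Ai(-\sigma)$.  Hence, there
are numbers $a_\lambda>0$ such that
\[
  \frac{z_\lambda(\eta_\lambda+d\sigma)}{a_\lambda\,d^{1/2}}\to\Ai(-\sigma)
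  \quad\text{in }C^1_{\mathrm{loc}}(\R)\,.
\]
Comparing with \eqref{e.left} and using
$\Ai(n)\sim(4\pi)^{-1/2}\,n^{-1/4}\exp(-\frac23n^{3/2})$, we find
$a_\lambda=2\sqrt\pi\,c(\eta_0)\,\e^{S(\lambda)}\,(1+O(\eps))$.

The oscillatory asymptotics of $\Ai$ give
$Y^2+Y_s^2=\pi^{-1}a_\lambda^2\,(1+O(\eps))$ at the left endpoint of
$I_+$.  On $I_+$, the logarithmic $s$-derivative of $Y^2+Y_s^2$ is
bounded in modulus by $\lvert F\rvert$, and $Y^2+Y_s^2\to E(\lambda)$
as $\eta\to\infty$.  Altogether,
\[
  E(\lambda)\,\e^{-2S(\lambda)}=4\,c(\eta_0)^2\,(1+O(\eps))\,.
\]
The upper and lower limits of the left hand side are therefore finite
and positive.  Letting $\eta_0,n\to\infty$ shows that they coincide.

\end{document}
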